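\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imm}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\jm}{\langle m\rangle}
\newcommand{\Pd}{\mathrm{P}^{\delta}}
\newcommand{\pp}{\mathrm{p}}

\begin{document}
\title[Sharp Error Bounds in the Massive FK-Ising Model]{Sharp Error Bounds for Fermionic Observables and Crossing Probabilities in the Massive Planar FK-Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

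\begin{abstract}
Park proved that the 2- and 4-point fermionic observables of the FK-Ising model on isoradial lattices, and the associated crossing probability, converge in the scaling limit of fixed mass $m$. We prove that the discretisation error is $O(\delta^{1/2})$ in the mesh size $\delta$, with no regularity assumption on the domain, and that this order is optimal.

We then let the mass grow. In every Lipschitz quadrilateral, the massive limit gives both the crossing probability and its complement with relative error tending to zero whenever $m=o(\delta^{-2/3})$. The exponent $2/3$ is also optimal.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{FK-Ising model} is the random cluster model with cluster weight two, whose connection probabilities are the spin correlations of the Ising model. In the plane it can be analysed through Smirnov's \emph{fermionic observables} \cite{Smi}. At criticality these converge to holomorphic functions on all isoradial lattices with bounded angles \cite{CS}.

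Moving the weights away from criticality by $m\delta$, where $\delta$ is the mesh size, leads to the \emph{massive} scaling limit. Park \cite[Theorems 1.1 and 1.2]{Park} treated it for fixed $m$ in any bounded simply connected domain. He proved that the 2-point observable converges, and that the probability of crossing a quadrilateral with alternating boundary conditions has a limit $\pp_m\in(0,1)$. Spin correlations in this regime are studied in \cite{CIM}, and convergence of the interface is the subject of the recent preprint \cite{OAI}.

Park's theorems are proved by compactness. They say neither how large the error is, nor how far from criticality the limit remains accurate. We address both questions, and obtain the optimal exponent in each.

The closest quantitative results known to us are the following. Bene\v{s}, Johansson Viklund and Kozdron \cite{BJK} obtained polynomial rates for random walk observables in rough domains, and suggested doing the same for the critical FK-Ising observable; see \cite{BR} for the use of such rates. Chelkak \cite[Section 4]{Che} showed that critical square integrals are polynomially close to harmonic functions in the bulk. Beyond the critical window, D'Alimonte and Manolescu \cite{DM} proved an Ornstein--Zernike formula for the two-point function on the square lattice which is uniform up to the critical point. We know of no earlier rate of convergence for the massive observables in bounded domains, and of no earlier comparison of crossing probabilities with $\pp_m$ at polynomially large mass.

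Several of our tools are borrowed. The a priori estimates are Park's. Our comparison principle extends the sign-change argument of \cite[Proposition 4.4]{Park} and \cite[Proposition 2.11]{Che}. We use it as a monotone scheme in the spirit of \cite{BS}, together with Evans' perturbed test functions \cite{Eva}. In rough domains, a logarithmic loss is avoided by means of Brennan's integrability theorem \cite{Bre}.

\subsection{Discrete Setting}

\subsubsection*{Isoradial Domains}
We keep the conventions of \cite{Park}. The plane is tiled by rhombi of side $\delta$, whose vertices are alternately \emph{primal} and \emph{dual}. A rhombus is identified with its centre $z$. Its half-angle $\bar\theta_z$ at a primal vertex lies in $[\eta,\frac\pi2-\eta]$ for a fixed $\eta>0$. A \emph{corner} is a side $\xi=\langle uw\rangle$, with $u$ primal and $w$ dual. It is identified with its midpoint and has direction $\nu_\xi=(w-u)/\delta$.

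A discrete domain $\Omega^\delta$ is a simply connected polygon bounded by \emph{free} arcs of dual edges and \emph{wired} arcs of primal edges, joined by marked corners. With two marked points, $(ab)$ is free and $(ba)$ is wired. With four, $(ab),(cd)$ are free and $(bc),(da)$ are wired. We write $\dd(z)$ for the distance from $z$ to the boundary of the domain at hand.

\subsubsection*{Weights and Mass}
We use the Z-invariant weights of nome $q=m\delta/2$, with $m\in\mathbb R$ and $|q|$ smaller than a constant depending on $\eta$. They are given by the abstract angles (see \cite[\S22.16]{DLMF})
\begin{equation}\label{eq:angles}
\hat\theta_z=\bar\theta_z+2\sum_{n\ge1}\frac{q^n\sin 2n\bar\theta_z}{n(1+q^{2n})}=\bar\theta_z+2q\sin2\bar\theta_z+q^2\sin4\bar\theta_z+O(|q|^3).
\end{equation}
A configuration has weight $\sqrt2$ per loop, $\sin\frac{\hat\theta_z}2$ per open edge, and $\sin(\frac\pi4-\frac{\hat\theta_z}2)$ per closed edge. In the 4-point case, $\Pd$ is the probability that the wired arcs are connected.

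Duality exchanges free and wired arcs and changes the sign of $m$. The results of \cite{Park} therefore cover both signs, and those of \cite{CS} cover $m=0$. We put $\jm=1+|m|$. The symbols $\Cc,\cc$ denote positive constants which may change from line to line and may always depend on $\eta$.

\subsubsection*{Continuum Observables}
A function $f$ is \emph{massive holomorphic} if $\bar\partial f+im\bar f=0$. Its \emph{square integral} $h=\imm\int f^2dz$ then satisfies
\begin{equation}\label{eq:pde}
\Delta h+4m|\nabla h|=0.
\end{equation}
Park's 2-point observable $f_\Omega$ is the massive holomorphic function, unique up to sign, whose square integral $h_\Omega$ is bounded and equals $0$ on $(ab)$ and $1$ on $(ba)$. We write $\pp_m(\Omega)$ for his limiting crossing probability.

\subsection{Statement of the Theorems}

Carath\'eodory convergence of domains carries no rate. In rough domains we therefore compare the lattice model with the continuum one in the polygon $\Omega^\delta$ itself.

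\begin{thm}\label{thm:2pt}
Let $F^\delta$ be the 2-point observable of any discrete domain with $|m|\diam\Omega^\delta\le M$, and let $H^\delta$ be its square integral, vanishing on the free arc. Then, with $\Cc=\Cc(M,\eta)$,
\[
|H^\delta(z)-h_{\Omega^\delta}(z)|+\dd(z)\,\bigl|F^\delta(z)^2-f_{\Omega^\delta}(z)^2\bigr|\le\Cc\Bigl(\frac{\delta}{\dd(z)}\Bigr)^{1/2}.
\]
\end{thm}
\begin{proof}
The bound on the first term is Proposition \ref{prop:dirichlet} with equal boundary values. For the second we may assume $\dd(z)\ge\Cc\delta$, since $|F^\delta|^2\le\Cc/\delta$ and $|f_{\Omega^\delta}|^2\le\Cc/\dd$. Let $g$ be given by Proposition \ref{prop:local} on $B_{\cc\dd(z)}(z)$. Its square integral and $h_{\Omega^\delta}$ both solve \eqref{eq:pde}, and they differ by $O((\delta/\dd(z))^{1/2})$. The interior gradient estimate for their difference bounds $g^2-f_{\Omega^\delta}^2$ at $z$.
\end{proof}

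Since $f_\Omega$ has no zeros, it follows that $F^\delta=\pm f_{\Omega^\delta}+O(\delta^{1/2})$ on compact sets in the setting of \cite[Theorem 1.1]{Park}.

\begin{thm}\label{thm:4pt}
Let the discrete quadrilaterals $\Omega^\delta$ lie in a fixed disc and converge in the Carath\'eodory sense to a simply connected domain with four distinct marked prime ends. Then, uniformly for bounded $m$,
\[
\Pd=\pp_m(\Omega^\delta)+O(\delta^{1/2}).
\]
For small $\delta$, the estimate of Theorem \ref{thm:2pt} also holds for the 4-point observable, with a constant depending on the sequence of domains.
\end{thm}
\begin{proof}
Combine Proposition \ref{prop:angle} with \eqref{eq:sigma}. By \eqref{eq:data}, the boundary values of the discrete and continuum square integrals then differ by $O(\delta^{1/2})$, so the preceding proof applies.
\end{proof}

\subsubsection*{Beyond the Critical Window}
A \emph{Lipschitz quadrilateral} is a bounded Lipschitz Jordan domain with four distinct marked boundary points. We call $\Omega^\delta$ a \emph{close discretisation} of it if $\partial\Omega^\delta$ is a Jordan curve whose arcs are within $A_0\delta$ of the corresponding sides as curves, for a fixed $A_0$.

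\begin{thm}\label{thm:large}
Let $\Omega^\delta$ be a close discretisation of a Lipschitz quadrilateral $\Omega$. There are $\Cc,\cc$, depending only on $\Omega,A_0,\eta$, such that for all real $m$ with $\jm\delta\le\cc$,
\begin{equation}\label{eq:large}
\Bigl|\log\frac{\Pd}{\pp_m(\Omega)}\Bigr|+\Bigl|\log\frac{1-\Pd}{1-\pp_m(\Omega)}\Bigr|\le\Cc\Bigl((\jm\delta)^{1/2}+|m|^3\delta^2\Bigr).
\end{equation}
In particular, both ratios tend to $1$ if $m=o(\delta^{-2/3})$.

If the sides are $C^1$ near the marked points and meet there at interior angles less than $\pi$, as in a rectangle, then $(\jm\delta)^{1/2}$ may be replaced by $\jm\delta$.
\end{thm}

The proof is completed in Section \ref{sec:sandwich}. For a domain of $n$ lattice steps, the theorem reaches distance $o(n^{-1/3})$ from the critical point, whereas the critical window has width $n^{-1}$.

\subsubsection*{Optimality}
\begin{thm}\label{thm:sharp}
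Consider the square lattice.
\begin{enumerate}
\item For $m=0$ and suitable discretisations of a slit square, the error in Theorem \ref{thm:4pt}, and each error in Theorem \ref{thm:2pt} at some fixed point, is at least $\cc\delta^{1/2}$.
\item For the unit square with sides along the lattice axes, $m\ge1$ and $m\delta\to0$,
\[
\log\frac{1-\Pd}{1-\pp_m}\le-\Bigl(\frac13+o(1)\Bigr)m^3\delta^2+\Cc\log\frac1\delta .
\]
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec:sharp}. Thus the exponent $2/3$ cannot be increased, and the term $|m|^3\delta^2$ in \eqref{eq:large} has the right order once it exceeds $\Cc\log\frac1\delta$. We do not prove optimality inside this logarithmic margin. Nor do we extend Theorem \ref{thm:large} to non-Lipschitz domains or to interior values of the observables.

\subsection{Structure of the Paper}
Section \ref{sec:obs} recalls what we need from \cite{Park} and encodes $\Pd$ by an angle. Section \ref{sec:cont} contains the continuum estimates, and Section \ref{sec:disc} the local comparisons between lattice and continuum. We treat rough domains in Section \ref{sec:rough}, large masses in Section \ref{sec:large}, and optimality in Section \ref{sec:sharp}. Two computations are deferred to the Appendix.

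\section{Massive S-Holomorphic Observables}\label{sec:obs}

\subsection{S-Holomorphicity and the Square Integral}
A \emph{spinor} $X$ assigns a real number to a corner $\xi$ together with a choice of $(i\nu_\xi)^{1/2}$, and changes sign with that choice. It is \emph{s-holomorphic} on $z$ if, for some $F(z)\in\mathbb C$,
\begin{equation}\label{eq:shol}
X(\xi)=\re\bigl[(i\hat\nu_\xi)^{1/2}F(z)\bigr]
\end{equation}
on the four corners of $z$. Here $\hat\nu_\xi$ is the direction taken by $\xi$ when $z$ is deformed continuously to half-angle $\hat\theta_z$, the directions of its diagonals being kept. This makes sense for any angles $\hat\theta_z$; we say \emph{critical} if $\hat\theta_z=\bar\theta_z$.

The \emph{square integral} is defined on vertices by
\begin{equation}\label{eq:H}
H(u)-H(w)=2\delta X(\langle uw\rangle)^2,
\end{equation}
and is extended linearly to half-rhombi. Its increment along a diagonal $\Delta z$ of $z$ is $(1+O(|q|))\imm[F(z)^2\Delta z]$.

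The observables satisfy the linear boundary condition $(RH)$: the two corners of a boundary half-rhombus carry the same value of $X$, the root being continued around their common vertex. This makes $H$ constant on each arc \cite[Lemmas 2.5, 2.6]{Park}. We use the following further results.

\begin{itemize}
\item[(P1)] $H$ obeys the maximum and minimum principles. If $\Cc\delta\le r\le1/|m|$, then $|F(z)|^2\le\Cc r^{-1}\osc_{B_r(z)}H$ \cite[Propositions 4.4, 4.6]{Park}.
\item[(P2)] Let $|m|r\le1$, and suppose that the component $\mathcal N\ni z$ of $\Omega^\delta\cap B_r(z)$ meets the boundary only along one arc, where $H=y$. Then
\[
|H(z)-y|\le\Cc\bigl((\dd(z)+\delta)/r\bigr)^{\beta_0}\sup\nolimits_{\mathcal N}|H-y|
\]
for a fixed $\beta_0\in(0,\frac12)$. This is \cite[Proposition 4.8, Remark 4.9]{Park}, applied in $\mathcal N$.
\item[(P3)] Let $m$ and the domains converge, and let the spinors satisfy $(RH)$ with $H$ uniformly bounded. Then a subsequence of $F$ converges locally uniformly to a massive holomorphic function. Its square integral $h$ takes the limiting boundary values on the open arcs. Every point of a free (resp.\ wired) arc is a limit of points where $h$ is at least (resp.\ at most) its value on that arc \cite[Remark 4.7, Propositions 4.8, 4.10, Lemma A.2]{Park}.
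\item[(P4)] If $X$ is critical in $B_r(z)$ and $z'$ is adjacent to $z$, then $|F(z)-F(z')|\le\Cc\frac\delta r\sup_{B_r(z)}|F|$ \cite[Theorem 3.12]{CS}.
\end{itemize}

It is convenient to write \eqref{eq:shol} in coordinates. Rotate the plane so that the primal diagonal of $z$ is horizontal. Any four corner values can be written uniquely as
\[
X=\re\bigl[(i\nu)^{1/2}(\Psi_z+\nu\,\Xi_z)\bigr],\qquad \Psi_z,\Xi_z\in\mathbb C,
\]
with $|\Psi_z|+|\Xi_z|\asymp\max|X|$. If $\Xi_z=it\bar\Psi_z$ with $t$ real, then $X=\re[(i\nu)^{1/2}(1-t\bar\nu^2)\Psi_z]$. Hence \eqref{eq:shol} is equivalent to
\begin{equation}\label{eq:t}
\Xi_z=it_z\bar\Psi_z,\qquad\text{where}\quad\hat\theta_z=\bar\theta_z+2\arg\bigl(1-t_ze^{-2i\bar\theta_z}\bigr),
\end{equation}
and then $F(z)=(1+O(|t_z|))\Psi_z$. The angle is increasing in small $t_z$, and equals $\bar\theta_z+2t_z\sin2\bar\theta_z+t_z^2\sin4\bar\theta_z+O(|t_z|^3)$. By \eqref{eq:angles}, the Z-invariant weights have
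\begin{equation}\label{eq:tq}
t_z=q+O(|q|^3).
\end{equation}
In these coordinates, the discrete Cauchy kernels of \cite[Section 5]{CIM} and \cite[Proposition A.7]{Park}, whose bounds are uniform as $q\to0$, give the following.
\begin{itemize}
\item[(P5)] For each $z$ and $e\in\mathbb C$ there is a spinor $Z_{z,e}$, real-linear in $e$ and critical on all other rhombi, with $\Xi_z[Z_{z,e}]=e$ and $|Z_{z,e}(\xi)|\le\Cc|e|\delta/|\xi-z|$.
\end{itemize}

\subsection{The Angle of a Quadrilateral}
Define $\Theta^\delta\in[0,\frac\pi2]$ and $\sigma^\delta\in[0,1]$ by
\begin{equation}\label{eq:sigma}
1-\Pd=\frac{\sqrt{2\sigma^\delta}}{1+(\sqrt2-1)\sqrt{\sigma^\delta}},\qquad \sigma^\delta=\tan^2\Bigl(\frac\pi4-\frac{\Theta^\delta}2\Bigr).
\end{equation}
Define $\Theta_m$ and $\sigma_m$ from $\pp_m$ in the same way.

\begin{lem}\label{lem:family}
There are s-holomorphic functions $F_\alpha=F_0\cos\alpha+F_{\pi/2}\sin\alpha$ satisfying $(RH)$, with $F_0$ the 4-point observable, whose square integrals $H_\alpha$ take the values
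\begin{equation}\label{eq:data}
0,\qquad\cos^2\alpha,\qquad\cos^2\alpha-\cos^2(\Theta+\alpha),\qquad\sin^2(\Theta+\alpha)
\end{equation}
on $(ab),(bc),(cd),(da)$, where $\Theta=\Theta^\delta$. Every continuum quadrilateral has such a family $f_\alpha,h_\alpha$, with $\Theta=\Theta_m$ and the sign condition of \textup{(P3)}.
\end{lem}
\begin{proof}
By \eqref{eq:sigma}, $\Pd/(1-\Pd)=\sin\frac\Theta2/\sin(\frac\pi4-\frac\Theta2)$. The number $\varkappa^\delta$ of \cite[Proposition 2.8]{Park} is therefore $\sin^2\Theta$. Thus $\sqrt{2\delta}\,|X|$ equals $\sin\Theta,1,\cos\Theta,0$ at $a,b,c,d$ for the 4-point observable. For the observable of the relabelled quadrilateral $(c,d,a,b)$ it equals $\cos\Theta,0,\sin\Theta,1$; we call the latter $F_{\pi/2}$.

The jumps of a square integral sum to zero, so $X(a)^2+X(c)^2=X(b)^2+X(d)^2$ for every real linear combination. This fixes the relative signs, and gives \eqref{eq:data} for one choice of the sign of $F_{\pi/2}$. The continuum family is obtained from (P3) and \cite[Theorem 1.2]{Park}.
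\end{proof}

Taking $\alpha=\frac\pi4-\frac\Theta2$, we put $U^\delta=1-H_\alpha/\cos^2\alpha$ and $U=1-h_\alpha/\cos^2\alpha$. These functions lie in $[0,1]$. They vanish on both wired arcs, equal $1$ on $(ab)$, and equal $\sigma^\delta$ and $\sigma_m$ respectively on $(cd)$.

\section{Massive Holomorphic Functions}\label{sec:cont}

\subsection{Brownian Motion with Bounded Drift}
A difference $k$ of two solutions of \eqref{eq:pde} satisfies
\begin{equation}\label{eq:linear}
|\Delta k|\le4|m||\nabla k|.
\end{equation}
Call a process \emph{admissible} if it is a Brownian motion with an adapted drift of modulus at most $2|m|$, stopped on the boundary. By \eqref{eq:linear}, a bounded $k$ is a martingale along some admissible diffusion. In particular it obeys the maximum principle, even if finitely many boundary points are disregarded.

By Girsanov's theorem, an admissible process run inside a disc of radius $r$ is within $\Cc|m|r$ of Brownian motion in total variation.

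\begin{lem}\label{lem:bm}
Consider an admissible process in a bounded simply connected domain, and let $|m|R\le M$.
\begin{enumerate}
\item Let $\tau_1\le\tau_2\le\dots$ be stopping times at which $\dd\le AR$. Suppose that between consecutive finite ones the process gets at least $R/A$ away from its previous position. Then the expected number of finite $\tau_i$ is at most $\Cc(A,M)\,\mathbb P[\tau_1<\infty]$.
\item If $x$ is a boundary point and the process starts outside $B_R(x)$, it hits $B_r(x)$ with probability at most $\Cc(M)(r/R)^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Within time $R^2$ after $\tau_i$, the unstopped process surrounds a boundary point with probability at least $2\cc$, and this forces it to be stopped. For large $n$, it makes $n$ moves of size $R/A$ in that time with probability at most $\cc$. So the number of finite $\tau_i$ has geometric tails.

(2) By (1), it suffices to consider one excursion from $\partial B_R(x)$ to $\partial B_{2R}(x)$. Let $\pi(s)$ be its probability of hitting $B_s(x)$. Beurling's estimate bounds the corresponding Brownian probability $\omega(y)$ of hitting $B_r(x)$ from $y$ by $\Cc(r/|y-x|)^{1/2}$.

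Cut the trajectory into steps, a step from $y$ ending on leaving $B_{|y-x|/2}(y)$. A step with $|y-x|\in(s/2,s]$ changes the expectation of $\omega$ by at most $\Cc|m|s(r/s)^{1/2}$. By (1), the expected number of such steps is at most $\Cc\pi(s)$. Hence
\[
\pi(r)\le\Cc(r/R)^{1/2}+\Cc\sum_{s=2r,4r,\ldots\le4R}|m|s\,(r/s)^{1/2}\pi(s).
\]
Apply the discrete Gr\"onwall inequality to $\pi(s)(R/s)^{1/2}$.
\end{proof}

\subsection{Regularity Uniform in the Mass}
In the rest of this section $D$ is a Lipschitz quadrilateral. Constants depend on its Lipschitz character, its diameter and the separation of its marked points, but not on $m$. We put
\[
\rho(z)=\bigl(\dd(z)^{-1}+\jm\bigr)^{-1}.
\]
On scales at most $1/\jm$, the drift in \eqref{eq:linear} is bounded after rescaling. The gradient, Harnack, Carleson and boundary Harnack estimates therefore hold uniformly on these scales (see \cite{Saf}). So does H\"older decay at the boundary with some exponent $\beta>\frac12$, by the usual barrier outside an exterior cone.

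\begin{lem}\label{lem:structure}
Let $\varphi:\mathbb D\to D$ be conformal, and let $\zeta_1,\dots,\zeta_4$ correspond to the marked points. For every $\alpha$,
\begin{equation}\label{eq:factor}
(f_\alpha\circ\varphi)^2\varphi'=\mathrm{const}\cdot e^{2s}\,\frac{(\zeta-\zeta_0)^2}{\prod_{j=1}^4(\zeta-\zeta_j)},
\end{equation}
where the constant is nonzero, $|\zeta_0|=1$, and $s$ is continuous on $\overline{\mathbb D}$ and real on $\partial\mathbb D$. Moreover,
\begin{equation}\label{eq:logf}
|\nabla^n\log f_\alpha|\le\Cc_n\rho^{-n}\qquad(n\ge1).
\end{equation}
For the function $U$, the point $\varphi(\zeta_0)$ lies in the open arc $(cd)$, and $U>\sigma_m$ at points arbitrarily close to it.
\end{lem}
\begin{proof}
Since $D$ is a quasidisc, $\varphi'\in L^r$ for some $r>2$. The pullback $h_\alpha\circ\varphi$ thus solves a linear equation with drift in $L^r$. It is $C^1$ up to the open arcs, with gradient $O(|\zeta-\zeta_j|^{-1})$ near $\zeta_j$. The similarity principle \cite[Theorem 3.2]{Park} writes the left side of \eqref{eq:factor} as $e^{2s}g^2$, with $g$ holomorphic and $s\in W^{1,r}$ real on the circle.

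The form $g^2d\zeta$ is real on the circle, and by (P3) it changes sign exactly at the $\zeta_j$. It extends by reflection to the sphere. It has odd order at least $-1$ at each $\zeta_j$, and even nonnegative order elsewhere. Its orders sum to $-2$, which leaves room for exactly one factor $(\zeta-\zeta_0)^2$. By symmetry $|\zeta_0|=1$.

Put $\vartheta=\arg f_\alpha$. Then $\bar\partial\log f_\alpha=-ime^{-2i\vartheta}$, and hence
\[
\Delta\vartheta=-8m\imm\bigl(e^{-2i\vartheta}\partial\vartheta\bigr).
\]
In a Lipschitz domain $\arg\varphi'$ has bounded oscillation. By \eqref{eq:factor}, $\vartheta$ is bounded, and its boundary limits lie in an interval whose length is independent of $m$. The maximum principle gives $\osc_D\vartheta\le\Cc$. Interior estimates at scale $\rho$ now bound the derivatives of $\vartheta$, and the first-order equation bounds those of $\log|f_\alpha|$.

Finally, $U$ jumps at all four marked points, so its $\zeta_0$ is not among the $\zeta_j$. Near $\zeta_0$, the leading term of $U\circ\varphi-U(\varphi(\zeta_0))$ is a harmonic cubic, which takes both signs in $\mathbb D$. As $0\le U\le1$, this is possible only on $(cd)$.
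\end{proof}

\subsection{Dependence on the Mass and on the Free Sides}

\begin{prop}\label{prop:mass}
For all real $m,\tilde m$ we have $|\log\sigma_m-\log\sigma_{\tilde m}|\le\Cc|m-\tilde m|$.
\end{prop}
\begin{proof}
Let $f=f_0$ at mass $m$ and $\tilde f=f_{\pi/2}$ at mass $\tilde m$. We apply Green's formula to $f\tilde f\,dz$, pulled back to $\mathbb D$. This form is real along the arcs. By \eqref{eq:factor} and \eqref{eq:data}, the marked points contribute $\pm\sin\Theta_m\cos\Theta_{\tilde m}\pm\cos\Theta_m\sin\Theta_{\tilde m}$ to the imaginary part of its integral. Since $\re\bar\partial(f\tilde f)=(m-\tilde m)\imm(\bar f\tilde f)$, we get
\[
|\sin(\Theta_m-\Theta_{\tilde m})|\le2|m-\tilde m|\iint_D|f\tilde f|.
\]

Let $r(z)$ be the distance to the marked points. Any bounded solution $k$ of \eqref{eq:linear} which is constant on each side satisfies
\begin{equation}\label{eq:layer}
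|\nabla k|\le\Cc\,\dd^{-1/2}\bigl(\jm+r^{-1}\bigr)^{1/2}\osc_Dk\qquad\text{where }\dd\le2/\jm .
\end{equation}
Thus $\Theta_m$ is locally Lipschitz. By compactness and uniqueness for the Dirichlet problem, $|\tilde f|$ is continuous in $\tilde m$. Dominated convergence gives, for almost every $m$,
\[
|\partial_m\Theta_m|\le2\iint_D|P|,\qquad P=f_0f_{\pi/2}.
\]
Here $P=2i\partial k$ with $k=\frac12(h_{\pi/4}-h_{-\pi/4})$. This $k$ satisfies \eqref{eq:linear}, so $0\le k\le\cos\Theta_m$ by \eqref{eq:data}. Since $d\log\sigma=-2\,d\Theta/\cos\Theta$, it remains to prove
\begin{equation}\label{eq:L1}
\iint_D|P|\le\Cc\cos\Theta_m.
\end{equation}

The layer $\dd\le2/\jm$ is covered by \eqref{eq:layer}. If $|m|\le1$, the rest of $D$ is covered by the gradient estimate, so let $|m|>1$. No $f_\alpha$ vanishes in $D$, so $f_{\pi/2}/f_0$ is never real. After changing the signs of $f_{\pi/2}$, $P$ and $k$ if necessary, we may write this ratio as $ie^{\ell+i\tau}$ with $\ell$ real and $|\tau|<\frac\pi2$. Massive holomorphicity gives
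\[
\bar\partial P=2im|P|\sin\tau,\qquad P\,\bar\partial(\ell+i\tau)=-2m|P|\cos\tau .
\]
Consequently
\[
\tfrac12(k_y\ell_x-k_x\ell_y)+\re\bigl[i\bar\partial(P\tau)\bigr]=-2m|P|(\cos\tau+\tau\sin\tau),
\]
and the last bracket is at least $1$.

Take a cutoff $\chi$ which vanishes for $\dd\le1/\jm$, equals $1$ for $\dd\ge2/\jm$, and has $\iint|\nabla\chi|\le\Cc$. Integrating by parts,
\[
|m|\iint\chi|P|\le\Cc\iint|\nabla\chi|\bigl(|k||\nabla\ell|+|P|\bigr)\le\Cc|m|\cos\Theta_m,
\]
by \eqref{eq:logf} and the gradient estimate for $k$. This proves \eqref{eq:L1}.
\end{proof}

\begin{prop}\label{prop:free}
Let $D_1,D_2$ be Lipschitz quadrilaterals, one contained in the other. Suppose that corresponding sides are within $\epsilon$ as curves, and that the domains coincide outside the $\epsilon$-neighbourhood of their free sides. If $\jm\epsilon\le\cc$, then
\[
|\log\sigma_m(D_1)-\log\sigma_m(D_2)|\le\Cc(\jm\epsilon)^{1/2}.
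\]
\end{prop}
\begin{proof}
The number $\sigma_m$ is unchanged when the two free sides exchange labels. We may therefore modify one side at a time and call it $(ab)$. Suppose that $\lambda=\sigma_m(D_2)/\sigma_m(D_1)<1$, and put $W=U_2-\lambda U_1$ on the smaller domain $D$. This function satisfies \eqref{eq:linear}; let $\omega(z,\cdot)$ be the exit law of its diffusion.

Put $R=\cc/\jm$. We have $|W|\le1$. At a boundary point at distance $r\ge\Cc\epsilon$ from $\{a,b\}$,
\[
W\ge1-\lambda-\Cc\bigl(\epsilon/\min(r,R)\bigr)^\beta\ \text{ on }(ab),\qquad W=0\ \text{ elsewhere}.
\]
For $r\le R/4$ and $z\notin B_R(a)$ we claim that
\[
\omega(z,B_r(a))\le\Cc(r/R)^{1/2}\omega(z,(ab)).
\]
By the maximum principle it suffices to take $|z-a|=R$. The left side is then at most $\Cc(r/R)^{1/2}$ by Lemma \ref{lem:bm}. Away from the wired side, $\omega(z,(ab))\ge\cc$. Near the wired side, the boundary Harnack principle applies. The same claim holds at $b$.

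Summing over dyadic $r$ and using $\beta>\frac12$, we obtain
\[
W(z)\ge\bigl(1-\lambda-\Cc(\epsilon/R)^{1/2}\bigr)\,\omega(z,(ab))\qquad\text{near }(cd).
\]
Suppose the bracket is positive, and pull back to $\mathbb D$. By Hopf's lemma, which holds for drifts in $L^r$ with $r>2$, $W$ has positive inner normal derivative along $(cd)$. By Lemma \ref{lem:structure}, the gradient of $U_1$ vanishes at a point of $(cd)$. So $U_2$ has positive inner derivative there, contrary to (P3). Hence $1-\lambda\le\Cc(\jm\epsilon)^{1/2}$.
\end{proof}

\section{Discrete Regularity Theory}\label{sec:disc}

\subsection{Local Approximation}

\begin{prop}\label{prop:local}
Let $F$ be s-holomorphic in a disc $B_r$ with $\Cc\delta\le r\le1/|m|$. On the concentric disc $B_{\cc r}$ there is a massive holomorphic $g$, with a square integral $h_g$, such that
\[
|H-h_g|+r|F^2-g^2|\le\Cc(\delta/r)^{3/4}\osc_{B_r}H .
\]
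\end{prop}
\begin{proof}
Normalise $r=\osc H=1$ and put $\Lambda=\log\frac1\delta$. On $B_{1/2}$ we have $|F|\le\Cc$ by (P1), so $|\Xi_z|\le\Cc\delta$ by \eqref{eq:t}. The spinor $X-\sum_{z\in B_{1/2}}Z_{z,\Xi_z}$ is bounded and critical there. Apply (P4) to it and to each kernel. Adjacent values of $F$ at $z'\in B_{1/4}$ then differ by at most
\[
\Cc\delta+\Cc\sum_{z}\frac{\delta^3}{(|z-z'|+\delta)^2}\le\Cc\delta\Lambda .
\]
Extend $F$ to a $\Cc\Lambda$-Lipschitz function, and put $e=\bar\partial F+im\bar F$, so that $|e|\le\Cc\Lambda$.

Around a primal vertex $u$, s-holomorphicity gives (see \cite[Appendix A.1]{Park})
\[
\sum_{z\sim u}\frac{\sin\frac12(\hat\theta_z+\bar\theta_z)}{\sin\bar\theta_z}F(z)\Delta z=\sum_{z\sim u}2\delta\sin\tfrac12(\hat\theta_z-\bar\theta_z)\,\overline{F(z)},
\]
where $\Delta z$ is the dual edge of $z$, oriented counterclockwise. Sum this over the vertices $u$ in a convex set $E$ of diameter $t\ge\delta$. Interior terms on the left cancel. The two sides become $\oint_{\partial E'}F\,dz$ and $2m\iint_{E'}\bar F$ up to $O(\delta\Lambda t)$, where $E'$ is the union of the corresponding dual faces. As $E$ and $E'$ differ by area $O(\delta t)$, we find $|\iint_Ee|\le\Cc\delta\Lambda t$.

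Let $\mathcal T$ be the solid Cauchy transform on $B_{2\cc}$. The sets where $\pm\re\frac1{z-z_0}$ or $\pm\imm\frac1{z-z_0}$ exceeds $s>0$ are discs of diameter $1/s$. Hence
\[
|\mathcal Te|\le\Cc\Lambda\int_0^\infty\min(\delta,\delta/s,s^{-2})\,ds\le\Cc\delta\Lambda^2.
\]
Since $\mathcal T$ has small norm on $L^\infty$, the equation $k+im\mathcal T\bar k=\mathcal Te$ has a solution $k=O(\delta\Lambda^2)$. Then $g=F-k$ is massive holomorphic. The bound for $H$ follows by summing increments.
\end{proof}

\subsection{A Comparison Principle}
For $x,y\ge0$ and $0<\theta<\frac\pi2$, let
\[
E_\theta(x,y)=\frac{(x+y)\cos^2\theta+2\sqrt{xy}\cos\theta}{\sin^2\theta}.
\]
This is increasing in $x$ and $y$, and strictly decreasing in $\theta$ unless $x=y=0$.

Consider a rhombus $uwu'w'$, and let $X_1,X_2,X_3$ be the values at $\langle uw\rangle,\langle uw'\rangle,\langle u'w\rangle$, with roots continued from the first corner. Then \eqref{eq:shol} gives $X_1=X_2\cos\hat\theta+X_3\sin\hat\theta$. Eliminating $X_3$ or $X_2$, we obtain
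\begin{align}
H(u')-H(u)&\le E_{\hat\theta}\bigl(H(u)-H(w),\,H(u)-H(w')\bigr),\label{eq:primal}\\
H(w)-H(w')&\le E_{\pi/2-\hat\theta}\bigl(H(u)-H(w),\,H(u')-H(w)\bigr),\label{eq:dual}
\end{align}
with equality if $X_1X_2\le0$ and if $X_1X_3\le0$, respectively. A spinor changes sign in a full turn around a vertex. So at each interior vertex, equality holds on some incident rhombus.

\begin{defn}
Let $H$ be a function on vertices with $H(u)\ge H(w)$ on all corners. It is a \emph{subsolution} at a dual vertex if \eqref{eq:dual} holds on all incident rhombi. It is a \emph{subsolution} at a primal vertex $u$ if equality holds in \eqref{eq:primal} on some incident rhombus, or if $H(w)=H(u)$ for all adjacent $w$.
\end{defn}

\begin{lem}\label{lem:scheme}
\begin{enumerate}
\item A square integral satisfying $(RH)$, extended beyond a free arc by its constant value there, is a subsolution at vertices inside the domain, on that arc and beyond it, away from the wired arcs and marked corners.
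\item Let $H$ be a subsolution at $v$. Let $\Phi$ be the square integral of a spinor which, on each rhombus at $v$, is nonzero and s-holomorphic for an angle $\theta'_z\in(\hat\theta_z,\frac\pi2)$. Then $H-\Phi$ is not maximal at $v$ among the vertices of these rhombi.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On a rhombus which is not interior, the left side of \eqref{eq:dual} vanishes. An exterior primal vertex has the same value as its neighbours. At an interior primal vertex, either $X$ vanishes on all corners, or some incident rhombus has $X_1X_2\le0$ and $X_1\ne X_2$. By $(RH)$ such a rhombus is interior, and it gives equality in \eqref{eq:primal}.

(2) Suppose $H-\Phi$ is maximal at $v$. On an incident rhombus, write $x,y$ and $x',y'$ for the arguments of $E$ formed from $H$ and from $\Phi$. Note that $x'+y'>0$.

If $v=u$ is primal, then $x\ge x'$ and $y\ge y'$. So $H$ has a rhombus of equality, on which
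\[
E_{\hat\theta}(x,y)=H(u')-H(u)\le\Phi(u')-\Phi(u)\le E_{\theta'}(x',y')<E_{\hat\theta}(x,y).
\]
If $v=w$ is dual, then $x\le x'$ and $y\le y'$. On a rhombus of equality for $\Phi$,
\[
E_{\pi/2-\theta'}(x',y')=\Phi(w)-\Phi(w')\le H(w)-H(w')\le E_{\pi/2-\hat\theta}(x',y').
\]
Both are impossible.
\end{proof}

We next replace $\Phi$ by a smooth function. For $\phi$ without critical points, put
\[
\mathsf m[\phi]=-\frac{\Delta\phi}{4|\nabla\phi|},\qquad\phi^\delta(v)=\phi(v)\pm\frac\delta2|\nabla\phi(v)|,
\]
with the plus sign at primal vertices. An \emph{edge vertex} of a set $S$ of vertices is a vertex of $S$ sharing a rhombus with one outside $S$. The point of the next result is that the mass need only be increased at second order in $\delta$.

\begin{prop}\label{prop:comparison}
For every $A$ there is $\Cc_A$ with the following property. Let $S$ be a finite nonempty set of vertices, and let $H$ on $S$ be a subsolution except at edge vertices. Suppose each $v\in S$ has a radius $r\in[\Cc_A\delta,1/|m|]$ such that, on $B_r(v)$,
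\[
|\nabla^n\phi|\le Ar^{1-n}|\nabla\phi(v)|\quad(1\le n\le4),\qquad\mathsf m[\phi]\ge m+\Cc_A\delta^2r^{-3}.
\]
Then some edge vertex $v$ satisfies $(H-\phi^\delta)(v)+\delta|\nabla\phi(v)|\ge\max_S(H-\phi^\delta)$.
\end{prop}
\begin{proof}
Let the maximum $\mathsf M$ be attained at $v_0$, and normalise $v_0=0$ and $r=|\nabla\phi(0)|=1$. We work in a disc $B$ about $0$ whose small radius depends on $A$. With $N$ to be chosen, put
\[
\phi_1=\phi+N\delta^2|z|^2,\qquad g=(2i\partial\phi_1)^{1/2},\qquad t'=\tfrac\delta2\mathsf m[\phi_1].
\]
Then $\bar\partial g+i\mathsf m[\phi_1]\bar g=0$. By choosing $\Cc_A$ last we may assume that $N\delta$ is small, so the constants below do not depend on $N$.

Lemma \ref{lem:taylor} gives a spinor $Y_0=\re[(i\nu)^{1/2}g]+O(\delta^2)$ with $\Xi_z-it'(z)\bar\Psi_z=O(\delta^3)$. We seek an exact solution of $\Xi_z=it'(z)\bar\Psi_z$ on $B$ in the form $Y=Y_0+\sum_{z\in B}Z_{z,e_z}$. By (P5), the sum is at most $\Cc\delta^{-1}\diam B\cdot\max|e_z|$. As $|t'|\le\Cc\delta$, the equation for $(e_z)$ is a contraction when $B$ is small. It gives $e_z=O(\delta^3)$ and $Y=Y_0+O(\delta^2)$.

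On each corner $\xi=\langle uw\rangle$, the midpoint rule yields
\[
2\delta Y(\xi)^2=\delta|g(\xi)|^2-\imm\bigl[(w-u)g(\xi)^2\bigr]+O(\delta^3)=\phi_1^\delta(u)-\phi_1^\delta(w)+O(\delta^3).
\]
So $Y$ has a square integral $\Phi=\phi^\delta+N\delta^2|z|^2+O(\delta^2)$. If $v$ maximises $H-\Phi$ on $S\cap B$, then
\[
\mathsf M\ge(H-\phi^\delta)(v)\ge\mathsf M+N\delta^2|v|^2-\Cc\delta^2 .
\]
For large $N$ this places $v$ in $\frac12B$. It also gives the asserted inequality at $v$.

Finally, $\mathsf m[\phi_1]=\mathsf m[\phi]+O(N\delta^2)$ and $|q|\le\delta$. For large $\Cc_A$, \eqref{eq:tq} therefore gives $t'(z)>t_z$. By Lemma \ref{lem:scheme}(2), $v$ is an edge vertex.
\end{proof}

\begin{cor}\label{cor:harnack}
For $A\ge1$ there is $\cc_A\in(0,1)$ such that the following holds when $\delta/\cc_A\le r\le\cc_A/|m|$. If $H\le0$ is a subsolution on $B_{3Ar}$ and $H\le-1$ on $B_r$, then $H\le-\cc_A$ on $B_{Ar}$.
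\end{cor}
\begin{proof}
Take $r=1$ and $\phi=\frac18\bigl((2A)^{-2}-|z|^{-2}\bigr)$, for which $\mathsf m[\phi]=1/(2|z|)$. Let $S$ consist of the vertices with $\frac12\le|z|\le3A$. At edge vertices $H-\phi^\delta\le-\cc$. By Proposition \ref{prop:comparison}, $H\le\phi^\delta$ on $S$.
\end{proof}

\section{Rate of Convergence in Rough Domains}\label{sec:rough}

In this section $|m|\diam\Omega^\delta\le M$, and constants may depend on $M$.

\subsection{The Dirichlet Problem}

\begin{prop}\label{prop:dirichlet}
Let $H$ be a square integral satisfying $(RH)$ on a domain with two or four arcs, and let $h$ be a bounded solution of \eqref{eq:pde} in the same polygon. Suppose they take constant values $y_j,y_j'\in[-1,1]$ on the arcs. For every $z_0$ there is an admissible process started at $z_0$, leaving through the $j$th arc with probability $\pi_j$, such that
\[
\Bigl|H(z_0)-h(z_0)-\sum_j\pi_j(y_j-y_j')\Bigr|\le\Cc\bigl(\delta/\dd(z_0)\bigr)^{1/2}.
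\]
\end{prop}
\begin{proof}
Write $\dd_0=\dd(z_0)$.

\emph{Step 1: a chain of discs.} If $\dd(z)>K_0\delta$ for a large constant $K_0$, Proposition \ref{prop:local} gives a solution $h_z$ of \eqref{eq:pde} on the closed disc of radius $\cc\dd(z)$ about $z$, with
\[
2|H-h_z|\le e(z):=\Cc(\delta/\dd(z))^{3/4}\osc_{B_{\dd(z)/10}(z)}H.
\]
We may take the $h_z$ from a finite list.

Given $z_n$, run the admissible diffusion for $h_{z_n}-h$ until it leaves this disc, at a point $z_{n+1}$. End the chain at the first point $z_{n_*}$ with $\dd\le K_0\delta$, and let the process continue without drift. By Lemma \ref{lem:bm}(1), the expected number of chain points with $\dd\in(r,2r]$ is bounded uniformly in $r$. For any stopping index $n\le n_*$,
\begin{equation}\label{eq:chain}
\bigl|(H-h)(z_0)-\mathbb E(H-h)(z_n)\bigr|\le\mathbb E\sum_{i<n}e(z_i).
\end{equation}
Let $h^0$ be the harmonic extension of the values $y_j-y_j'$. The quantity to be estimated is at most
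\begin{equation}\label{eq:total}
\mathbb E\sum_{i<n_*}e(z_i)+\mathbb E\bigl|H-h-h^0\bigr|(z_{n_*}).
\end{equation}

\emph{Step 2: decay across one scale.} Let $r_j=N^jK\delta$, with a large integer $N$ and a large $K\ge K_0$. Let $J$ be the last index with $r_J\le\cc_0\dd_0$, for a small $\cc_0$. We may assume $J\ge0$. Take nested grids of squares of sides $r_j$, and keep only the squares which meet the boundary.

For a square $Q$ of side $r$, let $Q^*$ be the concentric disc of radius $4r$. Let $v_Q(z)$ be the probability that Brownian motion from $z$ reaches the concentric circle of radius $3r$ without leaving the domain. For each child $Q'$ of $Q$, put
\[
\mathsf b(Q')=\sup_{Q'^*}v_Q+N^{-2}.
\]
The discs $Q'^*$ have bounded overlap, and $v_Q$ vanishes somewhere in each. With $p>3$ from Lemma \ref{lem:brennan}, Morrey's inequality gives $\sum_{Q'}\mathsf b(Q')^p\le\Cc N^{2-p}$. Fix $\gamma\in(\frac12,1-\frac3{2p})$, and take $N$ so large that this sum is at most $N^{1/2-p\gamma}$.

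If $Q'\subset Q$ have sides $r_j\le r_k$, let $\Pi(Q',Q)$ be the product of $\mathsf b$ over the squares $Q''$ with $Q'\subset Q''\subsetneq Q$. Then
\begin{equation}\label{eq:tree}
\sum_{Q'\subset Q,\ Q'\text{ of side }r_j}\Pi(Q',Q)^p\le(r_j/r_k)^{p\gamma-1/2}.
\end{equation}

Call a component $\mathcal N$ of $\Omega^\delta\cap Q^*$ \emph{simple} if it is adjacent to only one arc and to no marked corner. Let $y$ be the value of $H$ on that arc. We claim that, if $\mathcal N$ is simple, $r\le r_J$ and $Q'$ is a child of $Q$, then
\begin{equation}\label{eq:onestep}
\sup_{\mathcal N\cap Q'^*}|H-y|\le\mathsf b(Q')\sup_{\mathcal N}|H-y|.
\end{equation}
Normalise the last supremum to $1$. Start a chain at $z\in\mathcal N\cap Q'^*$, with the constant $y$ in place of $h$, and stop it also on leaving the disc of radius $3r$. It leaves that disc with probability at most $v_Q(z)+\Cc|m|r$. Otherwise, (P2) bounds the final value of $|H-y|$ by $\Cc(\delta/r)^{\beta_0}$. Again by (P2), the right side of \eqref{eq:chain} is at most
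\[
\Cc\sum_{\text{dyadic }s\ge\delta}(\delta/s)^{3/4}(s/r)^{\beta_0}\le\Cc(\delta/r)^{\beta_0}.
\]
This proves \eqref{eq:onestep} if $K$ is large and $\cc_0$ is small in terms of $N$. The same inequality holds for $h$ and $h^0$, which are themselves martingales along admissible processes.

\emph{Step 3: distance to a second arc.} The \emph{level} of a point $z$ is the least $j\ge0$ with $\dd(z)\le r_j$. Suppose $j\le J$. Let $Q_j\subset Q_{j+1}\subset\cdots$ be squares containing a nearest boundary point, and let $\mathcal N_i\ni z$ be the corresponding components. The \emph{rank} of $z$ is the largest $k\in[j,J]$ such that $\mathcal N_i$ is simple for all $j<i\le k$. By \eqref{eq:onestep}, a chain point of level $j$ and rank $k$ contributes at most
\begin{equation}\label{eq:contribution}
\Cc(\delta/r_j)^{3/4}\,\Pi(Q_j,Q_k)
\end{equation}
to \eqref{eq:total}.

Put $s=10r_{k+1}$, and suppose $k<J$ and $s<\dd_0/100$. A point of rank $k$ is within $s$ of a marked point, or lies on a crosscut of diameter at most $s$ separating $z_0$ from a marked point. We show that such points are hard to reach.

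Consider all these crosscuts for one marked point, and fix a path from $z_0$ to that point. Let $x$ be its position at the infimum of the times at which it meets them. Choose a crosscut $\Gamma_0$ which it meets before subsequently leaving $B_s(x)$. Any other crosscut of the family either meets $B_{3s}(x)$, or avoids both $\Gamma_0$ and the path up to $\Gamma_0$. In the second case $\Gamma_0$ separates it from $z_0$. So every path from $z_0$ to a crosscut of the family meets $B_{4s}(x)$.

Hence there are at most eight boundary points $x_i$ such that every path from $z_0$ to a point of rank $k$ meets some $B_{6s}(x_i)$. Let $\tau_k$ be the hitting time of $\bigcup_iB_{8s}(x_i)$. If $k=J$ or $s\ge\dd_0/100$, let $\tau_k=0$ instead. In all cases, Lemma \ref{lem:bm}(2) gives
\[
\mathbb P[\tau_k<\infty]\le\Cc(r_k/\dd_0)^{1/2}.
\]
Moreover, a visit to a point of rank $k$ is preceded by a visit to its circle $\partial Q_k^*$ at a time at least $\tau_k$.

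\emph{Step 4: summation.} For $Q$ of side $r_k$, let $\mathsf w(Q)$ be the probability of visiting $\partial Q^*$ at or after $\tau_k$. By Lemma \ref{lem:bm}(1),
\[
\sum_Q\mathsf w(Q)\le\Cc(r_k/\dd_0)^{1/2}.
\]
For $Q'\subset Q$ of side $r_j$, let $\mathsf n(Q')$ be the expected number of chain points of level $j$ and rank $k$ with $Q_j=Q'$. Applying Lemma \ref{lem:bm} from the first such visit to $\partial Q^*$, we get
\[
\sum_{Q'\subset Q}\mathsf n(Q')\le\Cc\,\mathsf w(Q),\qquad\mathsf n(Q')\le\Cc\,\mathsf w(Q)(r_j/r_k)^{1/2}.
\]
H\"older's inequality and \eqref{eq:tree} give
\[
\sum_{Q'\subset Q}\mathsf n\,\Pi\le\Bigl(\sum\mathsf n\Bigr)^{1-1/p}\Bigl(\max\mathsf n\cdot\sum\Pi^p\Bigr)^{1/p}\le\Cc\,\mathsf w(Q)(r_j/r_k)^\gamma .
\]
Levels above $J$ contribute $O((\delta/\dd_0)^{3/4})$ to \eqref{eq:total}. By \eqref{eq:contribution}, the other levels contribute at most
\[
\Cc\sum_{0\le j\le k\le J}\Bigl(\frac\delta{r_j}\Bigr)^{3/4}\Bigl(\frac{r_k}{\dd_0}\Bigr)^{1/2}\Bigl(\frac{r_j}{r_k}\Bigr)^{\gamma}\le\Cc\Bigl(\frac\delta{\dd_0}\Bigr)^{1/2},
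\]
because $\gamma>\frac12$.
\end{proof}

\subsection{Identification of the Angle}
In the 4-point case the boundary values themselves are unknown. We find two members of the family \eqref{eq:data} for which the discrete and continuum values agree exactly, and then use linearity.

\begin{prop}\label{prop:angle}
In the setting of Theorem \ref{thm:4pt}, $\Theta^\delta=\Theta_m(\Omega^\delta)+O(\delta^{1/2})$.
\end{prop}
\begin{proof}
It suffices to prove the bound along a subsequence of any given sequence of $(\delta,m)$. Write $\Theta=\Theta_m(\Omega^\delta)$, and let $f_\alpha$ be the continuum family in $\Omega^\delta$. Put
\[
\alpha_1=-\tfrac12(\Theta+\Theta^\delta),\qquad\alpha_2=\alpha_1+\tfrac\pi2 .
\]
At $\alpha_1$ and $\alpha_2$, the values \eqref{eq:data} are the same for $\Theta$ and $\Theta^\delta$. As in the proof of Theorem \ref{thm:2pt}, $F_{\alpha_i}^2=f_{\alpha_i}^2+O(\delta^{1/2})$ on compact sets. By (P3) we may assume that the $F_{\alpha_i}$ converge. The limits are nonzero, since the values \eqref{eq:data} are never all equal, so their zeros are isolated.

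Near each limiting arc choose a point from which, for small $\delta$, every admissible process leaves through that arc with probability at least $\frac34$. This is possible by convergence of harmonic measure and Girsanov's theorem, as the exit times are uniformly tight. We choose these points, and a connected finite union $\mathcal K$ of segments joining them, so as to avoid the zeros.

Near $\mathcal K$ we have $F_{\alpha_i}=\pm f_{\alpha_i}+O(\delta^{1/2})$, with one sign for each $i$. By linearity,
\[
F_{\alpha_1+\pi/4}^2=f_{\alpha_1+\varepsilon\pi/4}^2+O(\delta^{1/2})\qquad\text{for some }\varepsilon\in\{\pm1\}.
\]
So the difference of the two square integrals has oscillation $O(\delta^{1/2})$ on $\mathcal K$. By Proposition \ref{prop:dirichlet} at the four chosen points, this oscillation is at least $\frac12\osc_j(y_j-y'_j)-O(\delta^{1/2})$. Hence all boundary values agree up to $O(\delta^{1/2})$.

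If $\varepsilon=1$, the values on $(da)$ differ by $\sin(\Theta^\delta-\Theta)$. If $\varepsilon=-1$, the values on $(bc)$ differ by $\sin(\Theta^\delta+\Theta)\ge|\sin(\Theta^\delta-\Theta)|$. The claim follows in both cases.
\end{proof}

\section{Asymptotic Analysis at Large Mass}\label{sec:large}

\subsection{A One-Sided Bound}
Let $D$ be a Lipschitz quadrilateral, and let $D^+$ be its $L\delta$-neighbourhood. Let $T(z)=z+\delta V(z)$, where $V$ is smooth, compactly supported, and holomorphic within a fixed distance of $\partial D$. Let $\Omega^\delta$ be a discrete Jordan quadrilateral. We say that $(D,T)$ \emph{dominates} $\Omega^\delta$ \emph{with margin} $L$ if:
\begin{itemize}
\item the images under $T$ of the wired arcs and marked corners of $\Omega^\delta$ avoid $D^+$;
\item $D^+\setminus T(\Omega^\delta)$ consists of two parts at distance at least $L\delta$ from each other, one for each free side of $D$. Each contains the $L\delta$-neighbourhood of that side, and meets $T(\partial\Omega^\delta)$ only along the image of the corresponding free arc.
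\end{itemize}

\begin{prop}\label{prop:onesided}
There is $L$, depending on $\eta$ and the constants of $D$ but not on $V$, with the following property. If $(D,T)$ dominates $\Omega^\delta$ with margin $L$ and $\jm\delta\le\cc$, then
\[
\sigma^\delta\ge\sigma_{m+\kappa}(D),\qquad\kappa=\Cc\bigl(\jm\delta+\jm^3\delta^2\bigr).
\]
The constants $\Cc,\cc$ may depend on $V$.
\end{prop}
\begin{proof}
We choose large constants $K,K_1,K_2,L$ in this order, and only then the constants that depend on $V$. In particular, we may assume that $\kappa\le\frac12\jm$ and that $T$ is close to the identity in $C^4$. Let $U$ be the function of Section \ref{sec:obs} in $D$ at mass $m'=m+\kappa$.

\emph{Step 1: the barrier.} Let $\lambda$ be the density of the hyperbolic metric of $D$. Thus $\Delta\log\lambda=\lambda^2$, $\lambda\asymp1/\dd$, and $|\nabla^n\lambda|\le\Cc_n\dd^{-n-1}$. Put
\[
W=\lambda|\nabla U|,\qquad\phi_0=1-U-K\delta^2W,\qquad\phi=\phi_0\circ T.
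\]
From $\bar\partial\log f_\alpha=-im'\bar f_\alpha/f_\alpha$ and \eqref{eq:logf} we get $|\Delta\log|\nabla U||\le\Cc\jm/\rho$. Since $\Delta W\ge W\Delta\log W$,
\[
\Delta W-4|m'||\nabla W|\ge W\bigl(\lambda^2-\Cc\jm/\rho\bigr)\ge|\nabla U|\bigl(\cc\rho^{-3}-\Cc\jm^3\bigr).
\]
Where $\dd\ge\frac12K_1\delta$, the term $K\delta^2W$ is a small perturbation at scale $\rho$. There, by \eqref{eq:logf}, $\phi$ satisfies the derivative bounds of Proposition \ref{prop:comparison} with $r=\cc\rho$ and with $A$ independent of $K$ and $V$.

Composition with $T$ changes $\mathsf m$ by at most $\Cc_V\delta(\jm+|\bar\partial V|/\rho)$, apart from a factor $1+O(\delta)$ in the terms containing $K$. This is at most $\Cc_V\jm\delta$, because $\bar\partial V$ vanishes near $\partial D$. Hence
\[
\mathsf m[\phi]\ge m+\kappa+K\delta^2\bigl(\cc\rho^{-3}-\Cc\jm^3\bigr)-\Cc_V\jm\delta .
\]
For large $K$, and then a large constant in $\kappa$, the function $\phi$ satisfies all the hypotheses of Proposition \ref{prop:comparison} on
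\[
S=\{v:\ Tv\in D,\ \dd(Tv)\ge K_1\delta\}.
\]

\emph{Step 2: reduction to the boundary layer.} Extend $U^\delta$ beyond the free arcs by the constants $1$ and $\sigma^\delta$. By domination and Lemma \ref{lem:scheme}(1), $1-U^\delta$ is a subsolution at every $v$ with $\dist(Tv,D)\le L\delta/2$. Put
\[
\psi=1-\phi^\delta,\qquad\mathsf M=\max_S(\psi-U^\delta).
\]
On $S$ we have $|\psi(v)-U(Tv)|\le\delta|\nabla U(Tv)|$.

For $\dd(z)\ge K_1\delta$, let $z^+$ be the point at distance $6\delta$ from $z$ in the direction of $\nabla U(z)$. Then $U(z^+)\ge U(z)+5\delta|\nabla U(z)|$. Proposition \ref{prop:comparison} therefore gives $v\in S$ such that $z=Tv$ satisfies
\begin{equation}\label{eq:edge}
\dd(z)\le2K_1\delta,\qquad U(z^+)-U^\delta(v)>\mathsf M .
\end{equation}
We record two more facts about a point $y\in D$.
\begin{enumerate}
\item[(a)] If $\dd(y)\ge2K_1\delta$, there is $v'\in S$ with $|Tv'-y|\le8\delta$ and $\psi(v')\ge U(y)$. Indeed, take $Tv'$ within $2\delta$ of $y^+$.
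\item[(b)] If $\dd(y)\le3K_1\delta$ and $y$ is at least $L\delta/8$ from the free sides, there is $y'$ with $\dd(y')\ge K_2\delta$, $|y'-y|\le\Cc K_2\delta$ and $U(y)\le\Cc(K_1/K_2)^{1/2}U(y')$. This follows from H\"older decay and Carleson's estimate, since $U\ge0$ vanishes on the wired sides.
\end{enumerate}

\emph{Step 3: excluding the boundary layer.} Suppose that $\sigma^\delta<\sigma_{m'}(D)$. Let $U_*$ be the supremum of $U$ within distance $L\delta/2$ of $(cd)$. By Lemma \ref{lem:structure}, $U_*>\sigma_{m'}(D)$. By the maximum principle, $U_*$ is attained at a point of $D$ at distance exactly $L\delta/2$ from $(cd)$.

Apply (a) to this point, after first applying (b) if it is too close to the boundary. We obtain a vertex of $S$ where $\psi\ge U_*$ and $U^\delta=\sigma^\delta$. Thus
\[
\mathsf M\ge U_*-\sigma^\delta>0 .
\]

Now consider the point $z$ in \eqref{eq:edge}. If it is within $L\delta/4$ of $(cd)$, then $U(z^+)-U^\delta(v)\le U_*-\sigma^\delta$. If it is within $L\delta/4$ of $(ab)$, then $U^\delta(v)=1\ge U(z^+)$. Both contradict \eqref{eq:edge}.

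Otherwise, apply (b) to $y=z^+$. By Harnack's inequality for $U$,
\[
U^\delta\ge\psi-\mathsf M\ge\cc_1U(y')-\mathsf M
\]
at the vertices mapped within $K_2\delta/2$ of $y'$. Since $U^\delta\ge0$, Corollary \ref{cor:harnack} gives $U^\delta(v)\ge\cc_2(\cc_1U(y')-\mathsf M)$. Here $\cc_1$ and $\cc_2<1$ do not depend on $K_2$. For large $K_2/K_1$ we obtain
\[
U(z^+)-U^\delta(v)\le\bigl(\Cc(K_1/K_2)^{1/2}-\cc_1\cc_2\bigr)U(y')+\cc_2\mathsf M<\mathsf M,
\]
which again contradicts \eqref{eq:edge}.
\end{proof}

The proposition holds for both signs of $m$, so it applies to the dual model, whose angle is $\frac\pi2-\Theta$. Thus domination with the roles of free and wired exchanged implies $\sigma^\delta\le\sigma_{m-\kappa}(D)$.

\subsection{The Two-Sided Bound}\label{sec:sandwich}

\begin{proof}[Proof of Theorem \ref{thm:large}]
A Lipschitz boundary carries a continuous vector field pointing uniformly outwards. By the Hartogs--Rosenthal theorem, this field is a uniform limit of rational functions on $\partial\Omega$. After a cutoff we obtain an outward field $V_0$ which is smooth, compactly supported, and holomorphic near $\partial\Omega$. The map $(x,t)\mapsto x+tV_0(x)$, for $x\in\partial\Omega$ and small $|t|$, gives bi-Lipschitz coordinates near the boundary.

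Let $\epsilon=L'\delta$ with $L'$ large. Define $D_+\supset\Omega\supset D_-$ by their boundaries
\[
t=\min\bigl(2\epsilon,\ \cc\dist(x,\text{wired sides})\bigr),\qquad t=\min\bigl(0,\ \cc\dist(x,\text{free sides})-2\epsilon\bigr),
\]
respectively. The free sides of $D_+$ are the arcs where $t=2\epsilon$, and the wired sides of $D_-$ are the arcs where $t=0$. Distances here are measured along $\partial\Omega$. For a small slope $\cc$, these are Lipschitz quadrilaterals with constants independent of $\epsilon$.

The map $T_\pm(z)=z\pm\epsilon V_0(z)$ sends $\partial\Omega^\delta$ to within $2A_0\delta$ of the curve $t=\pm\epsilon$. So for large $L'$, the pair $(D_+,T_+)$ dominates $\Omega^\delta$ with the required margin. The pair $(D_-,T_-)$ does so with free and wired exchanged. Hence
\[
\sigma_{m+\kappa}(D_+)\le\sigma^\delta\le\sigma_{m-\kappa}(D_-).
\]
Both $D_\pm$ differ from $\Omega$ only within $\Cc\epsilon$ of the free sides. Propositions \ref{prop:mass} and \ref{prop:free} now give
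\[
|\log\sigma^\delta-\log\sigma_m(\Omega)|\le\Cc\bigl(\kappa+(\jm\delta)^{1/2}\bigr).
\]
By \eqref{eq:sigma}, $\log(1-\Pd)$ is a Lipschitz function of $\log\sigma^\delta$. This bounds the second term in \eqref{eq:large}, and duality bounds the first.

Under the additional hypothesis, each marked point has a direction which is outward for its wired side and inward for its free side. We may then take $V_0$ outward on the closed wired sides and inward on the closed free sides. Near a marked point, $\Omega$ lies on one side of a $C^1$ continuation of each of its two sides. So both domination conditions hold with $D_\pm=\Omega$. Thus $\sigma_{m+\kappa}(\Omega)\le\sigma^\delta\le\sigma_{m-\kappa}(\Omega)$, and Proposition \ref{prop:mass} alone gives the error $\Cc\kappa$.
\end{proof}

\section{Optimality of the Exponents}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Discretise $(-1,1)^2\setminus(-1,0]$ by a domain $\Omega_1$ with straight sides, whose slit is about ten lattice steps wide. Place $b$ at the end of the slit, and the other marked points at fixed places on the outer sides. Choose a wired edge $e$ at bounded lattice distance from $b$. Form $\Omega_2$ by attaching the lattice square on the other side of $e$, so that the wired arc follows its other three sides.

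In $\Omega_2$ the edge $e$ joins two vertices of one wired arc. Its state is independent of the other edges, and it affects neither the course of the interface elsewhere nor its winding. So the two domains have the same $\Pd$, and the same observables on their common part. It suffices to show that their continuum quantities differ by $\cc\delta^{1/2}$; for each $\delta$ we then choose the domain with the larger error.

Let $\omega_i$ be the harmonic measure of $(ab)$ in $\Omega_i$. The function $\omega_2-\omega_1$ is positive and harmonic in $\Omega_1$, and vanishes on the boundary outside $e$. It is at least $\cc$ on the middle third of $e$, which has harmonic measure of order $\delta^{1/2}$ from any fixed point. So $\omega_2-\omega_1\ge\cc\delta^{1/2}$ on compact sets. Its gradient obeys the same lower bound at a fixed point near a straight outer side. As $h_{\Omega_i}=1-\omega_i$ when $m=0$, this settles the 2-point case.

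In the 4-point case, let $\omega_i'$ be the harmonic measure of $(bc)$. By \eqref{eq:data}, $h_0-\sin^2\Theta=\omega'\cos^2\Theta-\omega\sin^2\Theta$. By (P3) its normal derivative vanishes at $d$, so
\[
\cot^2\Theta=\partial_n\omega(d)/\partial_n\omega'(d).
\]
In passing from $\Omega_1$ to $\Omega_2$, the function $\omega'$ decreases. By the boundary Harnack principle, $\omega$ increases near $d$ by a factor at least $1+\cc\delta^{1/2}$. So $\Theta$, and with it $\pp_0$, changes by at least $\cc\delta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let the free sides be $(ab)=\{x=0\}$ and $(cd)=\{x=1\}$. We first bound $1-\pp_m$ from below. Put $\mu=4m$ and $\mu'=\mu+2\pi^2/\mu$, and let
\[
\underline U=e^{-\mu'x}\psi(y),\qquad\psi(y)=\sin^2\pi y .
\]
Since $\psi''-\psi'^2/(2\psi)=-2\pi^2\psi$ and $\mu'(\mu'-\mu)\ge2\pi^2$, we have $\Delta\underline U\ge\mu|\nabla\underline U|$, whereas $\Delta U=\mu|\nabla U|$.

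If $\sigma_m<e^{-\mu'}$, then $\underline U-U$ is maximal at the midpoint of $(cd)$. But there $\partial_x\underline U<0$, while $\partial_xU\ge0$ by (P3), which is impossible. So $\sigma_m\ge e^{-\mu'}$, and \eqref{eq:sigma} gives
\[
1-\pp_m\ge\cc e^{-2m}.
\]

On the lattice, contract each free arc to one spin of the dual Ising model, which is at high temperature. Then $1-\Pd$ is at most $\sqrt2$ times the correlation of these two spins. Apply the Simon--Lieb inequality \cite{Lieb} at each arc, and then Griffiths' inequality. This bounds the correlation by a sum of $O(\delta^{-2})$ full-plane correlations, each over at least $n=1/(\sqrt2\delta)-O(1)$ horizontal steps.

Each of these is at most $e^{-n\tau}$, where the inverse correlation length along an axis is \cite{MW}
\[
\tau=\log\frac{\tan(\hat\theta/2)}{\tan(\pi/4-\hat\theta/2)} .
\]
By \eqref{eq:angles}, $t=\hat\theta-\frac\pi4$ equals $2q-\frac83q^3+O(q^5)$. Therefore
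\[
\tau=2\sqrt2\bigl(t+\tfrac12t^3\bigr)+O(t^5)=4\sqrt2\bigl(q+\tfrac23q^3\bigr)+O(q^5).
\]
With $q=m\delta/2$, this yields $1-\Pd\le\Cc\delta^{-2}\exp\bigl(-2m-(\frac13+o(1))m^3\delta^2\bigr)$. Dividing by the lower bound for $1-\pp_m$ completes the proof.
\end{proof}

\appendix
\section{Complex Analytic Computations}

\subsection{Expansion on a Rhombus}

\begin{lem}\label{lem:taylor}
Let $g$ be bounded in $C^3$ and satisfy $\bar\partial g+im_1\bar g=0$, where $m_1$ is real, bounded and Lipschitz. Put $t=\delta m_1/2$, and for $\xi=\langle uw\rangle$ let
\[
Y_0(\xi)=\re\Bigl[(i\nu_\xi)^{1/2}\,\frac{(1-t(\xi))g(u)+(1+t(\xi))g(w)}2\Bigr].
\]
Then $\Xi_z[Y_0]=it(z)\overline{\Psi_z[Y_0]}+O(\delta^3)$.
\end{lem}
\begin{proof}
The statement is invariant under rotations, with $g$ transforming as $g\,(dz)^{1/2}$. So we may take $z=0$, with horizontal primal diagonal. Each corner then has $u=-\delta\re\nu$ and $w=i\delta\imm\nu$. With all functions evaluated at $0$, the fraction above equals
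\[
g-\frac\delta2\bigl(\bar\nu\partial g+\nu\bar\partial g\bigr)+\frac{t\delta}2\bigl(\nu\partial g+\bar\nu\bar\partial g\bigr)+\frac{\delta^2}4\bigl(g_{xx}\cos^2\bar\theta+g_{yy}\sin^2\bar\theta\bigr)+O(\delta^3).
\]
The term with second derivatives is the same at all four corners, so it contributes only to $\Psi$. A term $\bar\nu e$ contributes $-i\bar e$ to $\Psi$, because $\re[(i\nu)^{1/2}\bar\nu e]=\re[(i\nu)^{1/2}(-i\bar e)]$. Hence
\[
\Psi=g+\frac{i\delta}2\overline{\partial g}+O(\delta^2),\qquad
\Xi=it\bar g+\frac{t\delta}2\partial g+O(\delta^3)=it\bar\Psi+O(\delta^3).\qedhere
\]
\end{proof}

\subsection{Integrability of the Gradient}
The following is a local form of Brennan's theorem \cite{Bre}. As we need a uniform constant, we include the standard argument by integral means (cf.\ \cite[Chapter 8]{Pom}).

\begin{lem}\label{lem:brennan}
There are absolute constants $p>3$ and $\Cc$ with the following property. Let $\Omega$ be a bounded simply connected polygon whose boundary meets $B_1$. Let $v(z)$ be the probability that Brownian motion from $z$ reaches $\partial B_3$ without leaving $\Omega$, with $v=0$ outside $\Omega$. Then $\iint_{B_1}|\nabla v|^p\le\Cc$.
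\end{lem}
\begin{proof}
Let $\psi(\zeta)=\zeta+O(1)$ be univalent in $|\zeta|>1$. For $|\zeta|=e^t$ with $t\le1$, the distortion theorems give $|\psi'|\ge\cc t$ and $|\psi''/\psi'|\le\Cc/t$. For $0<s<1$, the integral $I(t)=\int_0^{2\pi}|\psi'(e^{t+i\theta})|^{-s}d\theta$ therefore satisfies $I''\le\Cc_0s^2t^{-2}I$. Comparison with a power of $t$, starting from $t=1$, gives $I\le\Cc t^{-\Cc_0s^2}$.

Fix $s$ with $\Cc_0s^2<s$, and then $p\in(3,3+s-\Cc_0s^2)$. Since $|\psi'|^{2-p}\le\Cc t^{2+s-p}|\psi'|^{-s}$,
\[
\iint_{|\zeta|>1}|\zeta|^{-p}|\psi'|^{2-p}\le\Cc .
\]
In other words, if a continuum has capacity at least $\cc$, the Green's function of its complement with pole at infinity has gradient bounded in $L^p$.

Let $G$ be the positive Green's function of $\Omega$, and let $y\in\Omega$ with $2\le|y|\le\frac52$. The map $z\mapsto1/(z-y)$ is uniformly bi-Lipschitz on $B_1$. It sends the complement of $\Omega$ in the sphere to a continuum of diameter at least $\frac27$. Hence $\|\nabla G(\cdot,y)\|_{L^p(B_1)}\le\Cc$.

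Take a smooth cutoff $\chi$ equal to $1$ on $B_2$ and supported in $B_{5/2}$. On $B_1$ we have $v=-\iint_\Omega G(\cdot,y)\Delta(\chi v)(y)\,d^2y$. Inside $\Omega$, the function $\Delta(\chi v)=2\nabla\chi\cdot\nabla v+v\Delta\chi$ is supported in $2\le|y|\le\frac52$, and it is bounded in $L^1$ by Caccioppoli's inequality. Minkowski's inequality completes the proof.
\end{proof}

\end{document}
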